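\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{V}^*}
\newcommand{\dW}{\dot{\mathbb{V}}^*}
\newcommand{\oW}{\overline{\mathbb{V}}{}^*}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\Efield}{\field^{\mathrm{E}}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\quot}{\mathrm{Q}}
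\newcommand{\ex}{\mathsf{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\sph}{\mathsf{sph}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lap}{{}^{\mathsf{L}}}
\newcommand{\plap}{{}^{\mathbb{L}}}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\newcommand{\cihom}{\mathrm{R}\mathcal{I}hom^+}
\newcommand{\roim}[1]{\mathrm{R}#1_*}
\newcommand{\reeim}[1]{\mathrm{R}#1_{!!}}
\newcommand{\Eopb}[1]{\mathrm{E}#1^{-1}}
\newcommand{\Epsi}{\mathrm{E}\psi}
\newcommand{\Enu}{\mathrm{E}\nu}
\newcommand{\Emu}{\mathrm{E}\mu}
\newcommand{\Eperv}{\mathrm{E}\text{-}\mathrm{Perv}}
\newcommand{\defeq}{\mathrel{:=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Vanishing cycles and Fourier transform by base change]
{Enhanced vanishing cycles and Fourier transform:\\ a proof by base change}
\author{Claude}
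\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of D'Agnolo and Kashiwara, the vanishing cycles of an enhanced
perverse ind-sheaf on the affine line are the pieces of linear degree in the
graded Stokes structure at infinity of its Fourier transform. We give a short
proof of this theorem. The transform is written as an inverse image by a
trivial bundle, followed by a proper direct image. It therefore commutes with
limits in a parameter, and the theorem follows by a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\V$ be the complex line with coordinate $z$, and $\W$ the dual line with
coordinate $w$. For $a\in\V$ and $s>0$, a Laplace integral
$\widehat u(w)=\int u(z)\mathrm{e}^{-zw}dz$ formally satisfies
\begin{equation}\label{eq:introscale}
s\int u(a+sz)\,\mathrm{e}^{-zw}dz=\mathrm{e}^{aw/s}\,\widehat u(w/s).
\end{equation}
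As $s\to0$, this relates the behaviour of $u$ at $a$ to the part of
$\widehat u$ which grows like $\mathrm{e}^{-aw}$ at infinity, provided that
one may pass to the limit under the integral sign.

\subsection{}
In the irregular Riemann-Hilbert correspondence of \cite{DK16}, the role of
$u$ is played by an enhanced perverse ind-sheaf $K$ on $\V$, and that of
$\widehat u$ by its shifted enhanced Fourier-Sato transform
$\plap K=\lap K[1]$. Write $\Phi^0_a$ for the tempered vanishing cycles at
$a$, and $\Psi^f_\infty$ for the piece of degree $f$ of the graded Stokes
structure at infinity. Write $\ell_a$ and $\ell_b$ for the restrictions of the
phase $-zw$ to $z=a$ and to $w=b$, and $r$ for the antipodal map.

Assuming $\plap K$ perverse, D'Agnolo and Kashiwara \cite[Theorem~5.1]{DK23}
obtain isomorphisms of local systems on a circle
\begin{equation}\label{eq:intromain}
\Psi^{\ell_a}_\infty(\plap K)\simeq\Phi^0_a(K),\qquad
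\Phi^0_b(\plap K)\simeq r^{-1}\Psi^{-\ell_b}_\infty(K),
\end{equation}
over an arbitrary base field. (For the sign of $\ell_a$, see
Remark~\ref{rem:sign}.) Our aim is to prove this theorem directly from the
formal properties of the six operations.

\subsection{}
Here is the argument. The limit $s\to0$ is a functor $\psi=i^{-1}\roim j$,
and $\lap K$ is a direct image along the non-compact space $\V$. The difficulty
is to exchange the two.

An enhanced ind-sheaf on $\V$ is an ind-sheaf on $\V\times\R_t$, modulo those
which do not depend on $t$. Its transform is obtained by integrating over the
planes of $\V\times\R$ which are graphs of affine functions. Compactify $\V$
to the closed unit disc $\Delta$ by dividing \emph{both} $z$ and $t$ by
$1+|z|$. The family of planes then extends to the map
\[
p\colon\Delta\times\W\times\R\to\Delta\times\R,\qquad
(x,w,t)\mapsto\bigl(x,\,(1-|x|)\,t-\Re(xw)\bigr).
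\]
On the boundary $|x|=1$ this map does not involve $t$, so the added points do
not change the transform. Moreover, $p$ is a trivial bundle up to and including
the boundary. Thus the transform is a smooth inverse image followed by a proper
direct image, and both commute with $\psi$ by base change. The substitution
\eqref{eq:introscale} now gives the first isomorphism in \eqref{eq:intromain},
for any $K$.

That the two sides are local systems in the perverse case follows from this
same isomorphism, applied to a skyscraper sheaf.

\subsection{}
Let us compare with \cite{DK23}. The proof there rests on
\cite[Proposition~6.6]{DK21}, which expresses microlocalization through the
smash functor of \cite{DHMS20}. That functor is identified with the
specialization along the equator of a sphere compactification, then with a
blow-up transform along the equator, and finally with the blow-up transform at
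$\infty$. A separate local computation
\cite[Lemma~3.3, Propositions~3.2 and~3.7]{DK23} shows that the objects
involved are of sheaf type.

None of these results is used here, nor is the theory of conic enhanced
ind-sheaves. The usual tools for moving a Fourier transform across $\roim j$,
namely its invertibility over a base and the comparison of its $!$ and $*$
forms, are not used either. The inversion formula enters only to deduce the
second isomorphism in \eqref{eq:intromain} from the first, a step that we take
from \cite{DK23}.

We also owe to \cite{DHMS20,DK21} the idea of rescaling: formula
\eqref{eq:smash} below is the case of \cite[Proposition~6.6]{DK21} where the
base is a point. Our contribution is the way of proving it, and the deduction
of local constancy from it.

\subsection{}
As for other earlier work, the stationary phase formula for
$\mathcal D$-modules goes back to \cite{Mal91}; see also \cite{BE04,Gar04},
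and \cite{KT23} for an approach by Morse theory. In the enhanced setting,
ordinary perverse sheaves are treated in \cite{DHMS20}, and non-linear degrees
in \cite{DK18}.

The relation between Fourier and Radon transforms is classical
\cite{Bry86,DE03}. For enhanced sheaves, Gao \cite[Proposition~5.17]{Gao17}
shows that Tamarkin's transform \cite{Tam08} is a restriction of a Radon
transform, and our Lemma~\ref{lem:Radon} is a variant of this observation.
The smoothness of $p$ along the boundary plays the part which, for
$\ell$-adic sheaves, belongs to the local acyclicity of the Fourier kernel at
infinity \cite{KL85}.

\subsection{}
Section~\ref{se:review} lists the standard facts that we quote.
Section~\ref{se:cycles} writes nearby and vanishing cycles in terms of $\psi$.
Section~\ref{se:Radon} shows that the transform commutes with $\psi$, and
Section~\ref{se:main} proves \eqref{eq:intromain}.

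\section{Reminder on enhanced ind-sheaves}\label{se:review}

References for this section are \cite[\S\S3, 4]{DK16}, \cite[\S2]{KS16} and
\cite[\S2]{DK19}. We fix a field $\field$.

\subsection{Ind-sheaves}
Our spaces are locally closed subsets of Euclidean spaces. \emph{We always
regard a space $M$ as the bordered space $(M,C)$, with $C$ a compactification
of $M$.} Since closures of graphs are then compact, every continuous map is a
semi-proper morphism of bordered spaces, and the choice of $C$ is irrelevant.
In particular, $\V$ and $\R$ stand for the bordered spaces $\V_\infty$ and
$\R_\infty$ of \cite{DK23}.

Let $\DD(M)$ be the bounded derived category of ind-sheaves of $\field$-vector
spaces on $(M,C)$. It contains that of sheaves on $M$, compatibly with $f^{-1}$
and $\roim f$. Call a map $f\colon M\to N$ \emph{smooth} if it is a trivial
topological $\R^d$-bundle over an open subset of $N$, for some $d\geq0$.
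We use the following properties.
\begin{itemize}
\item[(a)] If $f',g'$ are the base changes of two maps $f,g$ with the same
target, then $g^{-1}\reeim f\simeq\reeim{f'}\,g'^{-1}$ and
$g^!\,\roim f\simeq\roim{f'}\,g'^{!}$.
\item[(b)] If $f$ is proper, then $\reeim f\simeq\roim f$.
\item[(c)] If $f$ is smooth, then $f^!\simeq f^{-1}[d]$. If it is also
surjective, then $\roim f f^{-1}\simeq\mathrm{id}$.
\item[(d)] For complementary open and closed embeddings $j$ and $i$, one has
the triangle $\reeim j\,j^{-1}F\to F\to\reeim i\,i^{-1}F\xrightarrow{+1}$.
\end{itemize}

\subsection{Enhanced ind-sheaves}
Let $\pi\colon M\times\R_t\to M$ be the projection, and
\[
\quot\colon\DD(M\times\R)\to\EE(M)\defeq\DD(M\times\R)/\pi^{-1}\DD(M)
\]
the quotient functor. The operations for $f\times\mathrm{id}_\R$ descend to
operations $\Eopb f$, $\EE f^!$, $\EE f_*$, $\EE f_{!!}$. Convolution in $t$
gives a tensor product $\ctens$, which commutes with $\Eopb f$ and satisfies
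the projection formula for $\EE f_{!!}$.

For a continuous function $\varphi\colon M\to\R$, put
$\ex^\varphi\defeq\quot\,\field_{\{t+\varphi\geq0\}}$. The objects $K$ with
$\ex^0\ctens K\simeq K$ form a subcategory $\EE_+(M)$, which is preserved by
the above operations. On it, $\ex^\varphi$ acts by translation:
\begin{equation}\label{eq:transl}
\ex^\varphi\ctens\quot F\simeq\quot\,T_\varphi^{-1}F,
\qquad\text{where }T_\varphi(x,t)\defeq(x,t+\varphi(x)).
\end{equation}

Put
$\Efield\defeq\quot\bigl(\text{``}\varinjlim\text{''}_{c\to+\infty}\,
\field_{\{t\geq c\}}\bigr)$
and $\Ex^\varphi\defeq\Efield\ctens\ex^\varphi$. By cofinality,
$\Ex^\varphi\simeq\Efield$ when $\varphi$ is bounded. The functor
$e\colon\DD(M)\to\EE_+(M)$, $F\mapsto\Efield\otimes\pi^{-1}F$, commutes with
$\reeim f$, $f^{-1}$ and $f^!$. The sheafification
$\sh\defeq\mathrm{R}\mathcal{H}om^{\EE}(\Efield,\ast)$ takes values in
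complexes of sheaves on $M$, commutes with restriction to open subsets, and
sends $\Efield$ to $\field_M$.

\subsection{Fourier transform}
Put $\langle z,w\rangle\defeq\Re(zw)$. Let $B$ be a space of parameters, and
let $\pr_1$, $\pr_2$ be the projections from $\V\times\W\times B$ to
$\V\times B$ and to $\W\times B$. The enhanced Fourier-Sato transform of
$K\in\EE_+(\V\times B)$ is
\[
\lap K\defeq\EE\pr_{2\,!!}\bigl(\ex^{-\langle z,w\rangle}\ctens
\EE\pr_1^{-1}K\bigr)\in\EE_+(\W\times B),
\]
and $\plap K\defeq\lap K[1]$. For $B$ a point and $r(z)=-z$, the inversion
formula of \cite[Theorem~3.5]{Tam08} and \cite[\S5.1]{KS16} reads
\begin{equation}\label{eq:inversion}
\plap\,\plap K\simeq\Eopb r K.
\end{equation}

\section{Nearby and vanishing cycles as boundary values}\label{se:cycles}

\subsection{Boundary values}
For a closed subset $Y$ of a space $X$, with embeddings $i\colon Y\to X$ and
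$j\colon X\setminus Y\to X$, put
\[
\psi_Y\defeq i^{-1}\roim j\colon\DD(X\setminus Y)\to\DD(Y).
\]
The functor $\psi_{Y\times\R}$ descends to $\Epsi_Y=\Eopb i\,\EE j_*$. We drop
the subscript when $X=M\times\R_{\geq0}$ and $Y=M\times\{0\}$, and we denote by
$s$ the coordinate of $\R_{\geq0}$.

\begin{lemma}\label{lem:psi}
Let $f\colon X'\to X$ be continuous, put $Y'=f^{-1}(Y)$, and write $f$ also
for its restrictions over $Y$ and over $X\setminus Y$.
\begin{itemize}
\item[(i)] If $f$ is smooth, then $f^{-1}\psi_Y\simeq\psi_{Y'}f^{-1}$.
\item[(ii)] If $f$ is proper, then $\reeim f\,\psi_{Y'}\simeq\psi_Y\,\reeim f$.
\end{itemize}
The same holds for the enhanced functors.
\end{lemma}

\begin{proof}
In (i), $f^{-1}$ clearly commutes with $i^{-1}$, and it commutes with
$\roim j$ by (a) and (c). In (ii), $\reeim f$ commutes with $i^{-1}$ by (a),
and with $\roim j$ by (b).
\end{proof}

\subsection{Definitions}
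Let $\PP$ and $\PP^*$ be the projective lines containing $\V$ and $\W$. The
real oriented blow-up of $\PP^*$ at $\infty$ is the closed disc
$\oW=\W\sqcup S$, with boundary $S\defeq S_\infty\PP^*$. Put
$\dW\defeq\W\setminus\{0\}$, and let $\gamma\colon\dW\to S$ send $w$ to the
endpoint of the ray $\R_{>0}w$. This gives the canonical identification of $S$
with the circle $S_a^*\V=\dW/\R_{>0}$ of cotangent directions at any $a\in\V$.

\begin{definition}\label{def:cycles}
(i) For $K\in\EE_+(\V)$ and $a\in\V$, let $m_a\colon\V\times\R_{>0}\to\V$ be
the map $m_a(z,s)=a+sz$, and put
\begin{align*}
\Enu_a(K)&\defeq\Epsi(\Eopb{m_a}K),\\
\Emu_a^\sph(K)&\defeq\EE\gamma_*\bigl(\lap\Enu_a(K)|_{\dW}\bigr),\\
\Phi^0_a(K)&\defeq\sh\bigl(\Emu_a^\sph(K)\bigr)[1].
\end{align*}
(ii) For $H\in\EE_+(\W)$ and $f$ a linear function on $\W$, put
\[
\Psi^f_\infty(H)\defeq\sh\,\Epsi_S\bigl(\ex^{-\Re f}\ctens H\bigr).
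\]
The same definitions apply with $\V$ and $\W$ exchanged.
\end{definition}

For $\R$-constructible objects, these are the functors of
\cite[Definition~4.1]{DK23}. Indeed, in (i), $(z,s)$ is a chart of the normal
deformation of $\PP$ at $a$ which contains the central fibre. In (ii), the
twist $\cihom(\Ex^{\Re f},H)$ of loc.\ cit.\ is isomorphic to
$\ex^{-\Re f}\ctens H$, since $\ex^{\Re f}$ is invertible in $\EE_+(\W)$ and
$\cihom(\Efield,H)\simeq H$ for $\R$-constructible $H$.

\subsection{Perverse objects}
Let $\Eperv(\W)\subset\EE_+(\W)$ consist of the restrictions of the enhanced
perverse ind-sheaves on $\PP^*$, and define $\Eperv(\V)$ likewise. From the
definition \cite[Definitions~3.1, 3.4]{DK23} we only retain that such an
object $H$ is $\R$-constructible and has \emph{normal form} at infinity. The
latter means that each $\theta\in S$ has an open neighborhood $U\subset\oW$ on
which
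\begin{equation}\label{eq:normal}
H|_{U\setminus S}\simeq\bigoplus_{k=1}^{N}\Ex^{\Re h_k}[1].
\end{equation}
Here the $h_k$ are Puiseux germs, that is, convergent Laurent series with
finite polar part in a branch of $w^{-1/d}$, for some $d\geq1$.

\section{Fourier transform as a proper Radon transform}\label{se:Radon}

\subsection{The correspondence}
Let $\Delta=\{x\in\V\,;\,|x|\leq1\}$, put $\rho(x)=1-|x|$, and consider the
maps
\[
\xymatrix{
\V\times\R\ar[r]^-\kappa&\Delta\times\R&
\Delta\times\W\times\R\ar[l]_-p\ar[r]^-q&\W\times\R,}
\]
where $q$ is the projection and
\[
\kappa(z,t)=\Bigl(\frac z{1+|z|},\frac t{1+|z|}\Bigr),\qquad
p(x,w,t)=\bigl(x,\ \rho(x)\,t-\langle x,w\rangle\bigr).
\]
We keep the same letters for their products with $\mathrm{id}_B$.

\begin{lemma}\label{lem:Radon}
\begin{itemize}
\item[(i)] The maps $\kappa$ and $p$ are smooth, and $q$ is proper.
\item[(ii)] Let $K\in\EE_+(\V\times B)$. For any
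$G\in\DD(\Delta\times\R\times B)$ such that $\quot\,\kappa^{-1}G\simeq K$, one
has
\[
\lap K\simeq\quot\,\reeim q\,p^{-1}G.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $\kappa$ is a homeomorphism onto the open subset $\{\rho>0\}$, with
inverse $(x,\tau)\mapsto(x,\tau)/\rho(x)$. The map $q$ is proper since $\Delta$
is compact. As $x$ and $\rho(x)$ never vanish together, the linear form
$(w,t)\mapsto\rho(x)t-\langle x,w\rangle$ is non-zero for every $x\in\Delta$.
Hence $p$ is a surjective morphism of real vector bundles over $\Delta$. It
splits, and its kernel is trivial because $\Delta$ is contractible. So $p$ is
a trivial $\R^2$-bundle.

\smallskip\noindent
(ii) Let $p_1,q_1$ be the restrictions of $p,q$ to $\{\rho>0\}$, and $p_0,q_0$
their restrictions to $\{\rho=0\}$. By (d) there is a distinguished triangle
\[
\mathrm{R}q_{1\,!!}\,p_1^{-1}G\to\reeim q\,p^{-1}G\to
\mathrm{R}q_{0\,!!}\,p_0^{-1}G\xrightarrow{+1}.
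\]
In the coordinate $z=x/\rho(x)$ one has
$p_1(z,w,t)=\kappa(z,t-\langle z,w\rangle)$. By \eqref{eq:transl}, the functor
$\quot$ thus sends the first term to $\lap K$. On the other hand,
$p_0(x,w,t)=(x,-\langle x,w\rangle)$ does not depend on $t$. Hence $p_0^{-1}G$
lies in the image of $\pi^{-1}$. By (a) so does the third term, and $\quot$
sends it to zero.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{pro:limit}
For $K\in\EE_+(\V\times\R_{>0})$ one has $\lap\Epsi(K)\simeq\Epsi(\lap K)$.
\end{proposition}

\begin{proof}
Write $K=\quot F$ and put $G=\reeim\kappa F$. Then
$\quot\,\kappa^{-1}G\simeq K$, and so $\quot\,\kappa^{-1}\psi G\simeq\Epsi(K)$
by Lemma~\ref{lem:psi}~(i). Therefore
\[
\lap\Epsi(K)\simeq\quot\,\reeim q\,p^{-1}\psi G
\underset{(*)}\simeq\quot\,\psi\,\reeim q\,p^{-1}G\simeq\Epsi(\lap K).
\]
The outer isomorphisms are Lemma~\ref{lem:Radon}~(ii), for $B$ a point and for
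$B=\R_{>0}$. The isomorphism $(*)$ is Lemma~\ref{lem:psi}, since $p$ is smooth
and $q$ is proper.
\end{proof}

\section{Linear exponential factors}\label{se:main}

\subsection{The theorem}
For $a\in\V$ and $b\in\W$, put $\ell_a(w)=-aw$ and $\ell_b(z)=-bz$. With the
shifts of Definition~\ref{def:cycles}, the local systems below sit in
cohomological degree $-1$.

\begin{theorem}[{\cite[Theorem~5.1]{DK23}}]\label{thm:main}
Let $K\in\Eperv(\V)$ be such that $\plap K\in\Eperv(\W)$. For all $a\in\V$ and
$b\in\W$, one has isomorphisms of local systems
\begin{itemize}
\item[(i)] $\Psi^{\ell_a}_\infty(\plap K)\simeq\Phi^0_a(K)$ \ on
$S_\infty\PP^*\simeq S_a^*\V$,
\item[(ii)] $\Phi^0_b(\plap K)\simeq r^{-1}\Psi^{-\ell_b}_\infty(K)$ \ on
$S_b^*\W\simeq S_\infty\PP$.
\end{itemize}
As isomorphisms of complexes of sheaves, {\rm(i)} and {\rm(ii)} hold for every
$K\in\EE_+(\V)$.
\end{theorem}

\begin{remark}\label{rem:sign}
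For the skyscraper $\delta_a\defeq e(\field_{\{a\}})$, the definition of the
transform gives
\begin{equation}\label{eq:delta}
\lap\delta_a\simeq\Ex^{-\Re(aw)}.
\end{equation}
With the conventions of \cite{DK23}, which we have kept, this forces the sign
of $\ell_a$. The degrees printed in \cite[Theorem~5.1]{DK23} are the opposite
ones, $aw$ and $-bz$. They correspond to indexing the graded pieces by $-f$
instead of $f$, and the statement is otherwise the same.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\in\EE_+(\V)$. The isomorphism (i) is the image by $\sh(\ast)[1]$ of that
of Proposition~\ref{pro:main} below. Applying (i) to $\plap K$, and using
\eqref{eq:inversion} and $\ell_b\circ r=-\ell_b$, we get (ii):
\[
\Phi^0_b(\plap K)\simeq\Psi^{\ell_b}_\infty(\Eopb rK)
\simeq r^{-1}\Psi^{-\ell_b}_\infty(K).
\]
When $K$ and $\plap K$ are perverse, the left hand side of (i) and the right
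hand side of (ii) are local systems by Lemma~\ref{lem:local} below.
\end{proof}

\subsection{Change of variables}

\begin{proposition}\label{pro:main}
For $K\in\EE_+(\V)$ and $a\in\V$ one has
\[
\Epsi_S\bigl(\ex^{\langle a,w\rangle}\ctens\lap K\bigr)\simeq\Emu_a^\sph(K).
\]
\end{proposition}

\begin{proof}
Put $H=\ex^{\langle a,w\rangle}\ctens\lap K$. By the projection formula,
\[
H\simeq\EE\pr_{2\,!!}\bigl(\ex^{-\langle z-a,w\rangle}\ctens
\EE\pr_1^{-1}K\bigr).
\]
Consider the cartesian square
\[
\xymatrix@C=9em{
\V\times\W\times\R_{>0}\ar[r]^-{(z,w,s)\mapsto(a+sz,\;w/s)}\ar[d]_{\pr_2}
&\V\times\W\ar[d]^{\pr_2}\\
\W\times\R_{>0}\ar[r]^-{n\colon(w,s)\mapsto w/s}&\W.}
\]
Its top arrow pulls the function $\langle z-a,w\rangle$ back to
$\langle z,w\rangle$. Hence (a) gives $\lap(\Eopb{m_a}K)\simeq\Eopb nH$, which
is the analogue of \eqref{eq:introscale}. By Proposition~\ref{pro:limit},
\begin{equation}\label{eq:smash}
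\lap\Enu_a(K)\simeq\Epsi(\Eopb nH).
\end{equation}

Identify $\oW\setminus\{0\}$ with $S\times\R_{\geq0}$ by
$w\mapsto(\gamma(w),1/|w|)$. For $w\neq0$, the map $n$ extends to $s=0$ as
\[
\overline n\colon\dW\times\R_{\geq0}\to\oW,\qquad
(w,s)\mapsto(\gamma(w),\,s/|w|).
\]
This is a trivial $\R$-bundle over $\oW\setminus\{0\}$, with fibre coordinate
$\log|w|$. One has $\overline n^{-1}(S)=\{s=0\}$, and $\overline n=\gamma$
there. Apply Lemma~\ref{lem:psi}~(i) to $\overline n$ and to the open embedding
$\dW\times\R_{\geq0}\subset\W\times\R_{\geq0}$. Then \eqref{eq:smash} yields
\[
\lap\Enu_a(K)|_{\dW}\simeq\Eopb\gamma\,\Epsi_S(H).
\]
It remains to apply $\EE\gamma_*$, since
$\EE\gamma_*\Eopb\gamma\simeq\mathrm{id}$ by (c).
\end{proof}

\subsection{Local constancy}
The next statement is known (see \cite[Proposition~3.2]{DK23}). We deduce it
from Proposition~\ref{pro:main}.

\begin{lemma}\label{lem:local}
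For $H\in\Eperv(\W)$ and $f$ linear, $\Psi^f_\infty(H)[-1]$ is a local system
of finite rank on $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:psi}~(i) we may work on a small neighborhood $U\subset\oW$ of
a point $\theta\in S$. Put $I=U\cap S$. The twist by $\ex^{-\Re f}$ replaces
$h_k$ with $h_k-f$ in \eqref{eq:normal}. So it suffices to show that, for a
Puiseux germ $h$ and $U$ small enough, $\Epsi_I(\Ex^{\Re h})$ is isomorphic to
$\Efield$ or to $0$.

\smallskip\noindent
(i) Let $h$ be bounded, so that $\Ex^{\Re h}\simeq e(\field_{U\setminus S})$.
By (d) and $i^!\roim j\simeq0$ one has $\psi_I\simeq i^!\,\reeim j[1]$, and
similarly for $\Epsi_I$. Hence $\Epsi_I\,e\simeq e\,\psi_I$. Since $U$ is a
manifold with boundary $I$, we have
$\psi_I(\field_{U\setminus S})\simeq\field_I$, and so
$\Epsi_I(\Ex^{\Re h})\simeq\Efield$.

\smallskip\noindent
(ii) Let $h(w)=w$. The object $\Eopb{m_0}\delta_{-1}$ vanishes on
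$\{s>0,\ |sz|<1\}$, and $\{|sz|<1\}$ is an open neighborhood of $\{s=0\}$. Thus
$\Enu_0(\delta_{-1})\simeq0$ by Lemma~\ref{lem:psi}~(i). By \eqref{eq:delta}
and Proposition~\ref{pro:main},
\[
\Epsi_S(\Ex^{\Re w})\simeq\Epsi_S(\lap\delta_{-1})
\simeq\Emu_0^\sph(\delta_{-1})\simeq0.
\]

\smallskip\noindent
(iii) Let $h$ be any unbounded germ. Then $h=\xi(w^{-1/d})^{-l}$, where
$l\geq1$ and $\xi$ is a germ of biholomorphism of $(\C,0)$. Such germs, as well
as branches of power maps, lift to local homeomorphisms of real oriented
blow-ups. After shrinking $U$, the function $h$ therefore extends to an open
embedding $U\to\oW$ under which the preimage of $S$ is $I$. Since
$\Ex^{\Re h}\simeq\Eopb h\,\Ex^{\Re w}$, Lemma~\ref{lem:psi}~(i) and
step (ii) give $\Epsi_I(\Ex^{\Re h})\simeq0$.
\end{proof}

\end{document}
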